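\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Theo}{\bf THEOREM}
\newtheorem{Prop}{\bf PROPOSITION}
\newtheorem{Lem}{\bf LEMMA}
\theoremstyle{definition}
\newtheorem*{Def}{\bf DEFINITION}
\newtheorem{Ex}{\bf EXAMPLE}
\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Existence of generalized complex structures]
{\bfseries Existence of generalized complex structures.\\
The stable six-dimensional case.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed almost complex $6$-manifold admits a twisted generalized complex structure, in the given homotopy class, after connected sum with sufficiently many copies of $S^3\times S^3$. No assumption is made on the fundamental group or on the cohomology.
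\end{abstract}

\maketitle

\section*{Introduction}

A generalized complex structure, in the sense of Hitchin (\cite{H}) and Gualtieri (\cite{Gu}), can only live on an almost complex manifold. The basic existence problem of the theory is to decide how far the converse holds for closed manifolds.

Most of what is known concerns dimension four. The surgeries of Cavalcanti and Gualtieri (\cite{CG2}, \cite{CG3}, see also \cite{To}) give many examples which are neither complex nor symplectic. In the other direction, Cavalcanti and Wensink (\cite{CW}) have recently found almost complex $4$-manifolds which carry neither a stable generalized complex structure nor one of constant type. In dimension six there are interesting families, such as the nilmanifolds (\cite{CG1}) and the new complex structures on $S^6$ (\cite{A}, \cite{En}), and every finitely presented group is the fundamental group of a complex or a symplectic example (\cite{Ta}, \cite{Go}). But none of these constructions starts from an arbitrary given manifold. We prove here the following.

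\begin{Theo}
Let $(M,J)$ be a closed connected almost complex manifold of dimension $6$. For every sufficiently large integer $k$, the manifold
$$M\,\#\,k(S^3\times S^3)$$
carries a closed $3$-form $H$ and an $H$-twisted generalized complex structure in the homotopy class of $J$. This structure has type $1$, except along one elliptic curve and at finitely many points, where it has type $3$.
\end{Theo}

The statement about $J$ makes sense because homotopy classes of almost complex structures on an oriented $6$-manifold correspond to spin$^c$ structures, and these are unaffected by connected sum with $S^3\times S^3$. This operation also preserves $\pi_1$, $\pi_2$, the cubic form on $H^2$, the classes $c_1$ and $p_1$, and the image of the fundamental class in the homology of $\pi_1$. Hence integrability imposes no condition at all on these data.

Our starting point is the dictionary of Banos (\cite{B}). On a $4$-manifold, a symplectic form together with a closed $2$-form (a Hitchin pair) is at the same time a Monge-Amp\`ere equation of divergent type and a generalized complex structure. We let such a pair vary over an elliptic curve. By a result of Bailey (\cite{Ba}), the total space can be generalized complex only if the symplectic periods are harmonic. We allow the fibres to acquire nodes, near which the Hitchin pair is that of the Laplace equation, that is, a holomorphic symplectic form. The key observation is that this local model serves equally well for positive and for \emph{negative} Lefschetz singularities. This opens the door to the folded Lefschetz fibrations which Breen (\cite{Br}) has constructed on every almost complex manifold.

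In the first part, we show that a nodal fibration with suitable harmonic periods compactifies to a generalized complex manifold. In the second part we produce such periods. They escape the maximum principle because the intersection form is indefinite. In the third part we construct the fibre and identify the resulting manifold.

\section{Nodal fibrations and Hitchin pairs}

In what follows $\T=\C/\Z[i]$, with coordinate $w$, and $D$ is a closed $2$-disc. Homology and cohomology have real coefficients.

\subsection{Pure spinors}

Let $H$ be a closed real $3$-form on a $6$-manifold. An $H$-twisted generalized complex structure is a complex line bundle of differential forms, locally generated by a non-degenerate pure spinor $\rho$ such that $d\rho+H\wedge\rho=v\cdot\rho$ for some section $v$ of $(T\oplus T^*)\otimes\C$. We use the following facts (see \cite{Gu}).

\begin{enumerate}[i)]
\item Let $\xi$ be a complex $1$-form and $\beta$ a complex $2$-form. If $\xi\wedge\overline{\xi}\wedge(\im\beta)^2\neq0$, then $\xi\wedge e^\beta$ is a non-degenerate pure spinor of type $1$. When $\xi=dw$, it is integrable as soon as
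\begin{equation}\label{int}
dw\wedge(d\beta+H)=0.
\end{equation}
\item On a complex threefold, the sum of a $(1,0)$-form and a nowhere vanishing $(3,0)$-form is a non-degenerate pure spinor. It has type $3$ at the zeros of the $(1,0)$-form, and type $1$ elsewhere.
\item Multiplication by $e^B$, with $B$ a real $2$-form, turns an $H$-twisted structure into an $(H-dB)$-twisted one.
\item Integrability is the vanishing of a tensor, so it can be checked on a dense open set.
\end{enumerate}

A generalized complex structure determines a homotopy class of almost complex structures. For the spinor $dw\wedge e^{i\Omega}$ on the product of a symplectic manifold $(W,\Omega)$ with $\T$, this is the class of the product structure.

\subsection{Corners at infinity}

\begin{Def}
A symplectic $4$-manifold $(W,\Omega)$ has a \emph{corner at infinity} if it is obtained from a compact manifold with corners $W_c$ by attaching two ends $U_j=Z_j\times[0,\infty)$, $j=1,2$, with the following properties.
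\begin{enumerate}[i)]
\item On $U_j$ we have $\Omega=\Omega_j+ds_j\wedge\alpha_j$, where $s_j\in[0,\infty)$ and $\Omega_j$, $\alpha_j$ are closed forms on the connected $3$-manifold $Z_j$.
\item $U_1\cap U_2=T^2\times[0,\infty)^2$, compatibly with both product structures. There $\alpha_1,\alpha_2$ are constant forms on $T^2$ and $\Omega=ds_1\wedge\alpha_1+ds_2\wedge\alpha_2$.
\item $Z_j$ is the union of a compact \emph{face} $F_j$ and of $T^2\times[0,\infty)$, and $\partial W_c=F_1\cup_{T^2}F_2$.
\end{enumerate}
\end{Def}

By shifting the origins of the $s_j$, we can make $W_c$ contain any given compact set. The next construction imitates that of Calabi and Eckmann (\cite{CE}). The idea of letting a periodic symplectic end spiral towards a compact leaf appears in \cite{Mi}.

\begin{Prop}\label{corner}
Assume that $W$ has a corner at infinity.
\begin{enumerate}[i)]
\item $W\times\T$ is a dense open subset of a closed manifold $X_0$. There is a real $2$-form $B$ on $W\times\T$, vanishing on $W_c\times\T$, such that $dB$ extends to $X_0$ and $e^B\wedge dw\wedge e^{i\Omega}$ extends to a $(-dB)$-twisted generalized complex structure on $X_0$. Its type is $3$ along one elliptic curve and $1$ elsewhere. Both $X_0$ and $B$ depend only on the ends $U_j$ and the forms $\alpha_j$.
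\item $X_0=\partial(Y\times D)$ for a compact $5$-manifold $Y$. If both maps $\pi_1(F_j)\to\pi_1(W)$ are onto, then $W\to X_0\to Y\times D$ induce isomorphisms on $\pi_1$ and $\pi_2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\chi$ be a function equal to $0$ near $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $r_j=\chi(s_j)s_j$, extended by zero to $W$. Define angles $\vartheta_1,\vartheta_2\in\R/\Z$ on $W\times\T$ by
$$w=(\vartheta_1+ir_1)+i(\vartheta_2+ir_2),$$
and put
$$z_j=e^{2\pi i(\vartheta_j+ir_j)},\qquad \xi_j=\frac{dz_j}{2\pi iz_j}=d\vartheta_j+i\,dr_j,\qquad\text{so that } dw=\xi_1+i\xi_2.$$
We obtain $X_0$ by allowing $z_1$ and $z_2$ to vanish. Let
$$B=\chi(s_1)\,d\vartheta_1\wedge\alpha_1+\chi(s_2)\,d\vartheta_2\wedge\alpha_2 .$$
The differential of the $j$-th term is supported in $\{0\le s_j\le1\}$, and it is smooth on $X_0$.

Near a point where $z_1=0$ and $z_2\ne0$, we have $B+i\Omega=\xi_1\wedge\alpha_1+i\Omega_1+B'$, where $B'$ is real and smooth. Since $\xi_1\equiv-i\xi_2$ modulo $dw$, our line is generated by the smooth form
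$$z_1dw\wedge\exp(-i\xi_2\wedge\alpha_1+i\Omega_1+B').$$
Along $\{z_1=0\}=Z_1\times S^1$ we have $z_1dw=dz_1/2\pi i$. The imaginary part of the exponent restricts to $\Omega_1-d\vartheta_2\wedge\alpha_1$, which is symplectic because $\alpha_1\wedge\Omega_1\ne0$. So the spinor is non-degenerate. The case $z_1\neq0$, $z_2=0$ is symmetric. Near $z_1=z_2=0$ we have $B+i\Omega=\xi_1\wedge\alpha_1+\xi_2\wedge\alpha_2$, and
$$z_1z_2\,dw\wedge e^{B+i\Omega}=\frac{z_2dz_1+iz_1dz_2}{2\pi i}+\frac{dz_1\wedge dz_2\wedge(\alpha_2-i\alpha_1)}{(2\pi i)^2}.$$
This is non-degenerate, since $\alpha_2-i\alpha_1$ defines a complex structure on $T^2$. Integrability follows by density.

For ii), consider a CW pair $(V,F)$ with $F$ connected and $\pi_1(F)\to\pi_1(V)$ onto. Let $V_F$ be $V\times S^1$ with the circles over $F$ collapsed. Up to homotopy $V$ is built from $F$ with cells of dimension $\geq2$, so $V_F$ is built from $V$ with cells of dimension $\ge3$. As $V_F$ retracts onto $V$, the map $V\to V_F$ is an isomorphism on $\pi_1$ and $\pi_2$. It remains to note that $Y=(W_c)_{F_1}$ is a manifold whose boundary is connected and contains $F_2$, and that $X_0=Y_{\partial Y}=\partial(Y\times D)$.
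\end{proof}

\subsection{Nodal fibrations}

\begin{Def}
A \emph{nodal fibration} is a map $f$ from a $6$-manifold to a Riemann surface, together with a closed $2$-form $\Omega$ which is non-degenerate on the fibres at all regular points. We ask that $f$ have finitely many critical points, the \emph{nodes}, with distinct values $w_i$, and that near each of them there be complex coordinates $x$ in which
$$f=w_i+x_1^2+x_2^2+x_3^2,\qquad \Omega=\pm\, i\partial\overline{\partial}|x|^2 .$$
Let $P$ be a compact symplectic $4$-manifold with boundary. A \emph{patch} with fibre $P$ is a compact nodal fibration $E\to D$ which is identified, near the whole of its boundary, with $P\times D$ endowed with the form of $P$.
\end{Def}

The sign $+$ gives a positive Lefschetz singularity. Replacing $x$ by $\overline{x}$, one sees that the sign $-$ gives a negative one. In both cases the vanishing cycle is a Lagrangian sphere of square $-2$, and the Picard-Lefschetz formula is the same. We refer to \cite{Se} for the standard constructions with Lefschetz fibrations.

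\begin{Ex}[Cancelling pair]\label{pair}
Let $K$ be a Lagrangian sphere, and let $f_0:E_0\to\C$ be the standard Lefschetz fibration with one node whose fibre is a Weinstein neighbourhood of $K$. Choose a homotopy of maps $q_\tau:D\to\C$, all equal to $1$ near $\partial D$, which starts from the constant map and creates two zeros as $\tau$ decreases through $0$, according to the model $q_\tau(a+ib)=a^2+\tau+ib$. We arrange that the final map is a holomorphic coordinate near one zero and an antiholomorphic coordinate near the other. The pull-back of $E_0$ by this map is a patch with two nodes, both with vanishing cycle $K$. We call it a \emph{cancelling pair} on $K$.

On the $7$-manifold $\{q_\tau=f_0\}$, the function $-\tau$ has a single critical point, near which it equals $a^2-\re\sum x_k^2$. This point has index $3$ and attaching sphere $K$. So a cancelling pair is obtained from the trivial patch by a surgery on $K$.
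\end{Ex}

From now on $W$ has a corner at infinity, and $f:\cX\to\T$ is obtained from $W\times\T$ by inserting, over disjoint discs, finitely many patches whose fibres are domains in the interior of $W_c$. The same insertions in $X_0$ give a closed manifold $X\supset\cX$. The critical values can be moved freely by isotopies of $\T$, and this does not change the diffeomorphism type of $X$.

Let us describe the periods of $\cX$. The torus $F_1\cap F_2$ bounds, so every class $h\in H^2(W)$ has a representative vanishing near it. Pull this representative back by a map which retracts the ends, and enlarge $W_c$. We get a representative $\eta_h$, linear in $h$, which vanishes on $U_1\cap U_2$ and is pulled back from $Z_j$ on $U_j$.

For a regular value $w$, consider the pairs $(h,\eta)$, where $\eta$ is a closed $2$-form on $f^{-1}(w)$ equal to $\eta_h$ at infinity. Modulo differentials of compactly supported $1$-forms, these pairs form a local system $\cG$ on $\T\setminus\{w_i\}$. Outside the discs, writing $\eta=\eta_h+\mathrm{PD}(y)$ identifies its fibre with
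$$G=H^2(W)\oplus H_2(W).$$
We endow $G$ with the non-degenerate symmetric form
$$\langle(h,y),(h',y')\rangle=h(y')+h'(y)+y\cdot y'.$$
A class $L\in H_2(W)$ is regarded as the element $(0,L)$, so that $\langle(h,\eta),L\rangle=\int_L\eta$. By the Picard-Lefschetz formula, the monodromy group of $\cG$ is generated by the reflections
$$u\longmapsto u+\langle u,L_i\rangle L_i$$
in the vanishing cycles $L_i$. In particular it preserves the form.

Let $\cH$ be the space of bounded harmonic sections of $\cG$. Near $w_i$ put $\lambda=\sqrt{w-w_i}$. If $u\in\cH$, its component in $L_i^\perp$ is single-valued and extends across $w_i$, while $\langle u,L_i\rangle$ is an odd harmonic function of $\lambda$. Hence
$$\langle u,L_i\rangle=\im\big(c_i(u)\lambda\big)+O(|\lambda|^3)$$
for a real linear map $c_i:\cH\to\C$, defined up to sign.

\begin{Prop}\label{crit}
Assume that there is $u\in\cH$ with $c_i(u)\neq0$ for all $i$. Then $X$ carries a twisted generalized complex structure. It has type $3$ at the nodes and along one elliptic curve, and type $1$ elsewhere. Near a fibre outside the discs, its almost complex structure is homotopic to the product one.
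\end{Prop}

\begin{proof}
The component $h$ of $u$ is a bounded harmonic function on $\T\setminus\{w_i\}$, so it is constant.

\emph{Local forms.} We claim that $\T$ is covered by finitely many discs $V$, each with a complex $2$-form $\beta_V$ on the complement of the nodes in $f^{-1}(V)$, such that:
\begin{enumerate}[a)]
\item $dw\wedge d\beta_V=0$, and $\beta_V=i\eta_h$ at infinity;
\item $\im\beta_V$ represents $u$ on each regular fibre;
\item near a node, $dw\wedge\beta_V=a(w)\,dx_1\wedge dx_2\wedge dx_3$, with $a$ holomorphic and non-zero.
\end{enumerate}
If $V$ contains no critical value, write $u=u_0+\sum\im(g_k)u_k$. Here the $g_k$ are holomorphic functions, $u_0$ is a flat section with first component $h$, and the other $u_k$ are flat sections with first component $0$. Represent these sections by closed real forms $\eta^0,\eta^k$ on $f^{-1}(V)$, and take $\beta_V=i\eta^0+\sum g_k\eta^k$.

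Let now $V$ be a small disc around $w_i$. Elements of $L_i^\perp$ are represented by closed forms which vanish on a Milnor ball, so the same recipe handles the component of $u$ in $L_i^\perp$. On the punctured ball, let $\varpi$ be a $(2,0)$-form with $dw\wedge\varpi=dx_1\wedge dx_2\wedge dx_3$. Near the boundary of the ball the fibration is trivial with fibre $\R P^3\times[0,1]$, which has $H^1=H^2=0$. Taking fibrewise primitives, first of $\varpi$ and then of the remaining coefficient of $d\overline{w}$, we find there a $1$-form $\zeta$ with $\varpi\equiv d\zeta$ modulo $dw$. Cutting off $\zeta$, we get a form $\varpi'$ supported in the ball, equal to $\varpi$ near the node, with $dw\wedge d\varpi'=0$. Its class in $\cG\otimes\C$ is a multiple of $L_i$, and its period on $L_i$ is a non-zero constant times $\lambda$. So there is a holomorphic function $a(w)$ such that $\im(a\varpi')$ represents the $L_i$-component of $u$. We have $a(w_i)\ne0$ because $c_i(u)\neq0$. Adding $a\varpi'$ proves the claim.

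\emph{Gluing.} We may assume that each critical value lies in the closure of only one disc. Let $(\chi_V)$ be a partition of unity and put $\eta=\sum\chi_V\im\beta_V$. By b), the form $\eta-\im\beta_V$ is on each fibre the differential of a compactly supported form. Hence
$$\eta=\im(\beta_V+i\,d\zeta_V+dw\wedge\nu_V)$$
for a real $1$-form $\zeta_V$ and a complex $1$-form $\nu_V$, both vanishing at infinity and near the singular fibres. These corrections preserve a), b) and c). So we may assume that all the $\beta_V$ have the same imaginary part. Put
$$\beta=\sum\chi_V\beta_V,\qquad H_0=-\sum d\chi_V\wedge\beta_V .$$
Then $H_0$ is real, it vanishes at infinity and near the singular fibres, and $dw\wedge(d\beta+H_0)=0$. Over a disc $V'$ we have $dH_0=\sum d\chi_V\wedge d(\beta_V-\beta_{V'})$. The forms $d(\beta_V-\beta_{V'})$ are real and divisible by $dw$, hence divisible by $dw\wedge d\overline{w}$. Therefore $dH_0=0$.

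\emph{The spinor.} Around each node choose a ball in which c) holds. In it, replace $\Omega$ by $\pm i\partial\overline{\partial}\psi(|x|^2)$, where $\psi$ is convex, non-decreasing, constant near $0$, and equal to the identity outside a smaller ball. Call the resulting closed form $\Omega'$, and put
$$\rho=dw\wedge\exp(i\Omega'+\varepsilon\beta),\qquad\varepsilon>0 .$$
By \eqref{int}, $\rho$ is integrable for $\varepsilon H_0$.

In a punctured ball the fibres are complex surfaces. On them $\Omega'$ is a semi-definite $(1,1)$-form and $\beta=a\varpi$ is a nowhere vanishing $(2,0)$-form. Thus
$$(\Omega'+\varepsilon\im\beta)^2=(\Omega')^2+\varepsilon^2(\im a\varpi)^2>0,$$
\emph{whatever the sign of the node}. Near the node itself $\rho=dw+\varepsilon a\,dx_1\wedge dx_2\wedge dx_3$, which extends smoothly and is non-degenerate. Outside the smaller balls, $\Omega+\varepsilon\im\beta$ is symplectic on the fibres for small $\varepsilon$, by compactness and by translation invariance in the ends.

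Finally, $\rho=dw\wedge\exp i(\Omega+\varepsilon\eta_h)$ at infinity, and $(W,\Omega+\varepsilon\eta_h)$ has a corner at infinity with the same $U_j$ and $\alpha_j$. By Proposition \ref{corner}, $e^B\wedge\rho$ extends to $X$, with twisting form $\varepsilon H_0-dB$. The last assertion is clear since $\varepsilon$ is small.
\end{proof}

\begin{Rem}
On each fibre, $(\varepsilon\re\beta,\,\Omega'+\varepsilon\im\beta)$ is a Hitchin pair, and near a node its Monge-Amp\`ere equation is the Laplace equation. The irrelevance of the sign of the node is related to Seidel's observation (\cite{Se2}) that the square of a $4$-dimensional Dehn twist becomes trivial once the sphere is given a non-zero area.
\end{Rem}

\section{Harmonic periods}

Let $\Gamma$ be the graph with one vertex for each vanishing cycle $L_i$, and an edge whenever $L_i\cdot L_j\ne0$. Our aim in this part is the following.

\begin{Prop}\label{harm}
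Assume that $\Gamma$ is connected, and that two of the vanishing cycles are Lagrangian spheres $R_1,R_2\subset W$ with $R_1\cdot R_2=3$. Insert one more cancelling pair on $R_1$ and one on $R_2$. Then, for a suitable position of the critical values, there is $u\in\cH$ with $c_i(u)\ne0$ for all $i$.
\end{Prop}

We regard $\cG$ as a flat orbifold bundle, with cone points of order $2$ at the $w_i$. (Branched sections of bundles of this kind are used by Donaldson in \cite{Do}.) Then $\cH$ is the kernel of the elliptic operator $\Delta=d*d$. This operator is formally self-adjoint for $\langle\cdot,\cdot\rangle$, so its range is the annihilator of $\cH$. The space $\cH$ always contains the space $I$ of flat sections, which are the vectors of $G$ orthogonal to all the $L_i$.

To compare nearby configurations $(w_i+t_i)$, we use diffeomorphisms $w\mapsto w+\sum t_i\phi_i(w)$, where $\phi_i$ is a bump function equal to $1$ near $w_i$. In this way $\Delta$ becomes a real analytic family of Fredholm operators. Hence the set
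$$\mathcal{N}=\{\text{configurations with }\cH\neq I\}$$
is locally real analytic, and $\cH$ is a smooth vector bundle along any submanifold on which its dimension is constant. Throughout this part, $\Gamma$ is connected.

\subsection{Moving one node}

Suppose that only $w_i=w_i(t)$ moves, and let $u_t\in\cH$ be a smooth family. Its derivative $\dot u$ at fixed $w$ is a harmonic section. It is bounded, except for its $L_i$-component near $w_i$, where
\begin{equation}\label{var}
\langle\dot u,L_i\rangle=-\im\frac{c_i(u)\,\dot w_i}{2\lambda}+O(|\lambda|).
\end{equation}

\begin{Lem}\label{move}
Consider a non-constant path of configurations along which only $w_i$ moves and $\dim\cH$ is constant. If $c_i=0$ on $\cH$ all along the path, then $\cH=I$.
\end{Lem}

\begin{proof}
By \eqref{var}, $\dot u\in\cH$ for every smooth family. Solving a linear differential equation, we get a basis of $\cH$ whose elements satisfy $\dot u=0$. For such an element, $(\partial_w\langle u,L_i\rangle)^2$ is a single-valued holomorphic function on a small disc, and it is independent of $t$. Since $c_i(u)=0$, it vanishes at the moving point $w_i(t)$. So it is zero, and $\langle u,L_i\rangle\equiv0$.

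The vectors $y\in G$ such that $\langle u,y\rangle\equiv0$ for all $u\in\cH$ form a subspace, which is invariant under monodromy by analytic continuation. If it contains $L_j$ and if $L_j\cdot L_k\ne0$, then it contains $L_k$. So it contains every vanishing cycle. Thus each $u\in\cH$ is a bounded harmonic function with values in $I$, and it is constant.
\end{proof}

\begin{Lem}\label{generic}
The set $\mathcal N$ has empty interior.
\end{Lem}

\begin{proof}
Any open set of configurations contains an open set on which $\dim\cH$ is constant. Work on the latter, and apply Green's formula to $u$ and $\dot u$ outside small discs around the critical values. By \eqref{var}, the boundary term tends to a non-zero constant times $\re(c_i(u)^2\dot w_i)$. This must vanish for every $\dot w_i\in\C$. So $c_i=0$, and Lemma \ref{move} gives $\cH=I$.
\end{proof}

\subsection{Creating a harmonic section}

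\begin{Lem}\label{wall}
After insertion of the two cancelling pairs of Proposition \ref{harm}, the set $\mathcal N$ contains a smooth real hypersurface.
\end{Lem}

\begin{proof}
By Lemma \ref{generic} we may assume that $\cH=I$ before the insertion. Fix a disc $V$ away from the patches, and a cut-off function $\phi$ supported in $V$ and equal to $1$ near its centre. Let $\ell$ be large and let $5\ell/4\le m\le2\ell$. Choose $p_1,p_2$ symmetric about the centre, with $|p_1-p_2|=e^{-\ell}$. Put the two new critical values belonging to $R_j$ at the ends of the slit $[p_j-2e^{-m},p_j+2e^{-m}]$. The new local system is obtained from the old one by regluing along each slit with the reflection in $R_j$.

Parametrize the exterior of the $j$-th slit by $w-p_j=e^{-m}(\zeta_j+\zeta_j^{-1})$, $|\zeta_j|>1$, and consider the functions
$$g_j=q_j(\log|\zeta_j|-m)+\re\sum_{k\ge1}a_{jk}\zeta_j^{-k}.$$
The unknowns are $q\in\R^2$ and a complex sequence $a$ with $\|a\|=\sum2^k|a_{jk}|<\infty$. Write $n=|q|+\|a\|$. All the constants below are independent of $\ell$ and $m$.

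Away from the slits, $\Delta\big(\phi(g_1R_1+g_2R_2)\big)$ is supported in a fixed annulus and has size $O(n)$. It is orthogonal to $I$, because the $R_j$ are vanishing cycles. So there is a section $v$ of the old bundle, linear in $(q,a)$ and of size $O(n)$, such that
$$u=\phi\,(g_1R_1+g_2R_2)+v$$
is harmonic off the slits, $v$ itself being harmonic across them.

The section $u_1=g_2R_2+v$ is harmonic on the disc $|w-p_1|<e^{-\ell}/2$, and there
$$\langle u_1,R_1\rangle=-3\ell q_2+O(n).$$
This disc contains the ellipse $|\zeta_1|\le e^{m-\ell}/4$. Therefore
$$\langle u_1,R_1\rangle=b_{10}+\re\sum_{k\ge1}b_{1k}(\zeta_1^k+\zeta_1^{-k}),$$
with
$$b_{10}=-3\ell q_2+O(n),\qquad |b_{1k}|\le C(4e^{\ell-m})^k\,n\quad(k\ge1).$$
Now $u$ extends across the first slit, as a bounded harmonic section of the new system, if $u(1/\zeta_1)$ is the reflection of $u(\zeta_1)$. The component of $u$ in $R_1^\perp$ is that of $u_1$, and it is even under $\zeta_1\mapsto1/\zeta_1$. So the condition is that $\langle u,R_1\rangle=-2g_1+\langle u_1,R_1\rangle$ be odd. The second slit is treated in the same way, and we get the equations
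$$a_{jk}=b_{jk}\quad(k\ge1),\qquad 2mq_j+b_{j0}=0 .$$
For large $\ell$, the contraction principle solves the first group for $a$ as a linear function of $q$, with $\|a\|\le|q|$. The second group is then a linear system in $q$ with matrix
$$\begin{pmatrix}2m&-3\ell\\-3\ell&2m\end{pmatrix}+O(1).$$
Its determinant $4m^2-9\ell^2+O(\ell)$ is negative for $m=5\ell/4$ and positive for $m=2\ell$. Where it vanishes we get a harmonic section with $q\neq0$, which is not flat.

Fix $\ell$. The same reduction applies to all configurations near this path: $e^{-m}$ is replaced by two complex numbers, and the $p_j$ and the old critical values move slightly. The determinant depends continuously on the configuration and changes sign. So $\mathcal N$ disconnects a connected open set. Being real analytic with empty interior, it contains a smooth hypersurface.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harm}]
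Let $\Sigma\subset\mathcal N$ be a smooth hypersurface, shrunk so that $\dim\cH$ is constant on it. Fix $i$. Every open subset of $\Sigma$ contains a path along which only $w_i$ moves, because the planes of the variable $w_i$ are either transverse to this subset somewhere or tangent to it everywhere. By Lemma \ref{move}, the open subset of $\Sigma$ where $c_i\ne0$ is therefore dense. Take a configuration in the intersection of these finitely many subsets, and take $u\in\cH$ outside the proper subspaces $\ker c_i$.
\end{proof}

\section{The existence theorem}

\subsection{Folded Lefschetz fibrations}

If $E$ is a patch with fibre $P$ and $N$ is a $6$-manifold containing $P\times D$, we denote by $N^E$ the result of replacing $P\times D$ by $E$. We see $P\times D$ inside $\partial(P\times D^3)$ by taking for $D$ a hemisphere of $\partial D^3$.

The following result rests on the work of Honda and Huang (\cite{HH}), Giroux and Pardon (\cite{GP}), and Breen, Honda and Huang (\cite{BHH}).

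\begin{Theo}[Breen \cite{Br}, Theorems 1.6 and 1.8]
A closed connected almost complex $6$-manifold $M$ is the union of two Weinstein domains $M_+$ and $M_-$, the second with reversed orientation. They carry Lefschetz fibrations over the disc with the same Weinstein fibre $P$ and symplectically isotopic monodromies, and they are glued by the resulting identification of their boundary open books.
\end{Theo}

The decomposition comes from perturbing $M$ to a convex hypersurface in a contact manifold $M\times\R$. By Gromov's theorem for open manifolds (\cite{Gr}), the contact structure can be taken homotopic to $(TM,J)$. Then $J$ and the symplectic form define the same spin$^c$ structure on $M_+$.

Glue the two fibrations along their vertical boundaries only. We get a fibration over $S^2$, trivial near $\partial P\times S^2$, with positive nodes over one hemisphere and negative nodes over the other. The manifold $M$ is recovered by filling in $\partial P\times D^3$. Remove a small disc of regular values in the positive hemisphere, and glue the fibrewise Liouville forms by a partition of unity on the base. The differential of the resulting $1$-form makes what is left into a patch $E$ with fibre $P$, and
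\begin{equation}\label{M}
M=\partial(P\times D^3)^E .
\end{equation}

\subsection{The fibre}

\begin{Prop}\label{fibre}
Let $P$ be a connected Weinstein domain of dimension $4$. After rescaling its form, $P$ embeds symplectically in a manifold $W$ with a corner at infinity, which contains a finite family $\mathcal K$ of Lagrangian spheres such that:
\begin{enumerate}[i)]
\item both maps $\pi_1(F_j)\to\pi_1(W)$ are onto;
\item if a $3$-cell is attached to $W$ along each sphere of $\mathcal K$, the inclusion of $P$ becomes a homotopy equivalence;
\item the intersection graph of $\mathcal K$ is connected, and two spheres of $\mathcal K$ have intersection number $3$;
\item every non-zero class of $H_2(P)$ has non-zero intersection number with some sphere of $\mathcal K$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \cite{GP}, $P$ is deformation equivalent to the total space of a Lefschetz fibration over the disc, with fibre a compact surface $S$ and exact vanishing cycles $\gamma_1,\dots,\gamma_r$. After stabilization, $\partial S$ is connected and $r\geq1$. The $\gamma_j$ are then non-separating, and $S$ has genus $g\ge1$.

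\emph{The manifold.} Over the cylinder $\R\times S^1$, with coordinates $(s,\theta)$, form a Lefschetz fibration with fibre $S$ and $2r$ critical values $(\pm2,\theta_j)$. We take it to be a product over $|s|\le1$. The vanishing cycle along the horizontal segment ending at $(\pm2,\theta_j)$ is $\gamma_j$. We order the $\theta_j$ so that the part $P_+$ lying over a rectangle $[1,3]\times(\text{arc})$ is the given fibration. After scaling down the fibre, the total space has a symplectic form with the following properties. It is the product form over $|s|\le1$. It is the sum of $ds\wedge d\theta$ and of a form pulled back from a mapping torus over $|s|\ge3$. It equals $ds\wedge d\theta+dt\wedge d\kappa$ near the boundary, where $(t,\kappa)$, $t\le0$, are collar coordinates on $S$. Since $P_+$ is deformation equivalent to $P$, it contains a rescaled copy of $P$, and the inclusion is a homotopy equivalence.

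Along $t=0$ we glue the almost toric manifold (\cite{Sy}) whose base is the half-plane $\{(s,t):t\geq0\}$, with two focus-focus points on the line $s=0$, both with the $\theta$-circle as vanishing cycle. This defines $W$.

Above the two focus-focus points, the action coordinate which continues $t$ from $s>0$ to $s<0$ is $t'=t+2\max(-s,0)$. So, outside a compact set, the almost toric part is the product of $T^2$ with the convex cone spanned by $(-1,2)$ and $(1,0)$ in the $(s,t')$-plane, with its standard symplectic form. The coordinates adapted to this cone are
$$s_1=t'/2-C,\qquad s_2=s+t'/2-C,$$
where $C$ is a large constant. Along the left edge $s_1=-s+t/2-C$, and along the right edge $s_2=s+t/2-C$. Cutting off $t$ extends these functions to the two ends of the Lefschetz fibration, and the translations $\mp\partial_s$ preserve the form there. Hence the sets $U_j=\{s_j\ge0\}$ make a corner at infinity, whose faces are mapping tori of $S$.

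Up to homotopy, $W$ is $S\times S^1$ with two $2$-cells attached along the $\theta$-circle and two along each $\gamma_j$. So $\pi_1(S)\to\pi_1(W)$ is onto, which gives i).

\emph{The spheres.} Over the segment joining $(-2,\theta_j)$ to $(2,\theta_j)$ lies a Lagrangian matching sphere $K_j$. Next, the rotation in $\theta$ is a Hamiltonian circle action on $\{|s|<1\}$ with moment map $s$. It has two fixed points, both of weights $(1,-1)$. The reduced space at $s=0$ is $S$ with a half-cylinder attached, and the fixed points give two marked points in this half-cylinder. The preimage of an embedded arc joining the marked points, radial at its ends, is a Lagrangian sphere.

Choose simple loops $x_1,\dots,x_{2g}$, based on $\partial S$, which freely generate $\pi_1(S)$. Since $\gamma_1$ is non-separating, we can do so with $\gamma_1\cdot x_1=3$. Let $a_0$ be an arc joining the marked points inside the half-cylinder, and let $a_i$ be its band sum with $x_i$. These arcs give spheres $A_0,\dots,A_{2g}$. We put $\mathcal K=\{A_i\}\cup\{K_j\}$.

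The reduced space is homotopy equivalent to the graph with two vertices and with edges $a_0,\dots,a_{2g}$. So $\{|s|\le1\}$ is homotopy equivalent to the union of the spheres $A_i$, joined only at their two poles. Filling these spheres with $3$-cells gives back the homotopy type of $S$. To this we must add the two thimbles of each $\gamma_j$, and the $3$-cell on $K_j$ cancels the left one. What remains is $P_+$. This proves ii).

With suitable orientations, $A_i-A_0$ is homologous to the torus $x_i\times S^1$, which misses $A_0$. Hence $A_i\cdot A_0=-2$. Moreover $K_j\cdot A_i=\pm\gamma_j\cdot x_i$ for $i\ge1$. For each $j$ this is non-zero for some $i$, and it is $\pm3$ for $i=j=1$. This proves iii), after a choice of orientations.

Finally, the thimbles $K_j\cap P_+$ form a basis of the homology of $P_+$ relative to the part of its boundary lying over $s=1$. The rest of the boundary retracts onto a copy of $S$. By Lefschetz duality the thimbles pair perfectly with $H_2(P_+,S)$, and $H_2(P_+)$ injects into this group. This proves iv).
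\end{proof}

\subsection{Proof of the main theorem}

Write $M$ as in \eqref{M} and let $W\supset P$ be given by Proposition \ref{fibre}. Insert in $W\times\T$ the patch $E$ and one cancelling pair on each sphere of $\mathcal K$. Let $X$ be the resulting closed manifold.

\begin{Lem}\label{stable}
There are integers $k_0$ and $l_0$ and a diffeomorphism
$$X\,\#\,l_0(S^3\times S^3)\cong M\,\#\,k_0(S^3\times S^3).$$
Spin$^c$ structures on the two sides correspond as soon as they agree near a regular fibre $P$ at the boundary of $E$.
\end{Lem}

\begin{proof}
Recall that $X_0=\partial(Y\times D)$. Take a collar $P\times D\times[0,2]$ of $P\times D\subset X_0$ in $Y\times D$, and remove the interior of $P\times D\times[1,2]$. We get a cobordism $Q_0$ from $X_0$ to $\partial(P\times D^3)$ which contains the product $P\times D\times[0,1]$. Replacing this product by $E\times[0,1]$ gives a cobordism $Q_0^E$ from $X_0^E$ to $M$. By Example \ref{pair}, attaching $3$-handles along the spheres of $\mathcal K$ turns it into a cobordism $Q$ from $X$ to $M$.

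Let us compute $\pi_1$ and $\pi_2$. As $P$ is a thickening of a $2$-complex, general position and Proposition \ref{corner} show that $X_0$ and $Q_0$ have the same $\pi_1$ and $\pi_2$ as $W$. Likewise $\partial(P\times D^3)$ and $\partial E=\partial(P\times D)$ have the same $\pi_1$ and $\pi_2$ as $P$.

Let $N$ be one of $X_0$, $Q_0$ and $\partial(P\times D^3)$. Removing $P\times D$, or its product with $[0,1]$, does not change $\pi_1(N)$ and $\pi_2(N)$, again by general position. The patch $E$ is obtained from $P\times D$ by attaching $3$-handles along its vanishing cycles $L_i$. Dually, it is obtained from $\partial E$ by attaching cells of dimension $\ge3$, and the kernel of $\pi_2(\partial E)\to\pi_2(E)$ is the $\Z[\pi_1]$-submodule $\langle L_i\rangle$. Hence
$$\pi_1(N^E)=\pi_1(N),\qquad\pi_2(N^E)=\pi_2(N)/\langle L_i\rangle .$$
In dimension $6$, a surgery on a $2$-sphere has the same effect on $\pi_1$ and $\pi_2$ as attaching a $3$-cell. By Proposition \ref{fibre} ii), the three spaces $X$, $Q$ and $M$ therefore have fundamental group $\pi_1(P)$ and second homotopy group $\pi_2(P)/\langle L_i\rangle$. All these identifications are induced by the inclusion of $P$. So $X\to Q$ and $M\to Q$ are isomorphisms on $\pi_1$ and $\pi_2$.

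We conclude as in Kreck's stable classification (\cite{K}). The pairs $(Q,X)$ and $(Q,M)$ are $2$-connected, so by handle trading (\cite{W}) the $7$-dimensional cobordism $Q$ has a decomposition with handles of index $3$ and $4$ only. Its middle level is obtained from either end by surgeries on $2$-spheres. These spheres are null-homotopic, by injectivity on $\pi_2$. In dimension $6$ they are therefore unknotted and unlinked, and their framings are unique since $\pi_2(SO(4))=0$. So each surgery is a connected sum with $S^3\times S^3$.

Finally, spin$^c$ structures on $X$, on $M$, on the middle level and on $Q$ correspond bijectively. As $(Q,P)$ is $2$-connected, they are determined by their restrictions to $P$.
\end{proof}

Let now $l\ge l_0$. Insert $l$ further cancelling pairs on one sphere of $\mathcal K$, and then the two pairs of Proposition \ref{harm}. The spheres involved are already null-homotopic in $X$. By Example \ref{pair} and Lemma \ref{stable}, the manifold obtained is
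$$X\,\#\,(l+2)(S^3\times S^3)\cong M\,\#\,(k_0+l-l_0+2)(S^3\times S^3).$$
The vanishing cycles of $E$ have square $-2$, so they are non-zero in $H_2(P)$. By Proposition \ref{fibre} iii) and iv), the hypotheses of Proposition \ref{harm} hold. After moving the critical values we get a harmonic section with all $c_i\ne0$, and Proposition \ref{crit} gives a twisted generalized complex structure with the announced type change locus. Near $P$ its spin$^c$ structure is the product one, and so is that of $J$. By Lemma \ref{stable}, it lies in the class of $J$. The theorem is proved. \qed

\begin{Rem}
The theorem does not settle the existence problem on $M$ itself, and it does not prescribe the class of $H$. The Euler characteristic of the manifolds we construct is minus the number of nodes, so removing the stabilization would require other local models. The restriction to dimension six comes from Proposition \ref{crit}: only for fibres of complex dimension two is the residue form at a node a symplectic form.
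\end{Rem}

\end{document}
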